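\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\hfill$\Box$\par\medskip}

\newcommand{\vr}{\varrho}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vph}{\boldsymbol{\varphi}}
\newcommand{\vps}{\boldsymbol{\psi}}
\newcommand{\vth}{\boldsymbol{\theta}}
\newcommand{\val}{\boldsymbol{\alpha}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tS}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\dS}{\,{\rm dS}_x}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ov}[1]{\overline{#1}}
\newcommand{\cW}{\mathcal{W}}
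\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}

\title{Barotropic Navier-Stokes flow with slip in time dependent domains: existence by a single limit passage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of the theorem of Feireisl, Kreml, Ne\v casov\'a, Neustupa and Stebel on global weak solutions to the barotropic Navier-Stokes system with slip on a moving boundary, for all $\gamma>3/2$. The solution is the limit of one sequence of Galerkin approximations, whose basis is enlarged whenever the density ceases to be resolved. There is no penalization, density diffusion or artificial pressure, and no existence or compactness theorem for compressible fluids is used.
\end{abstract}

\section{Introduction}
\label{i}

A viscous gas confined by moving walls may slide along them. A model of its motion must then combine a variable geometry with a boundary condition that prescribes only the normal part of the velocity. In the barotropic regime, the density $\vr$ and the velocity $\vu$ obey
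\begin{equation}\label{i1}
\partial_t\vr+\Div(\vr\vu)=0,
\end{equation}
\begin{equation}\label{i2}
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)=\Div\tS(\Grad\vu)+\vr\vc f,
\end{equation}
with a pressure $p$, a driving force $\vc f$, and the Newtonian stress
\begin{equation}\label{i3}
\tS(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\mathbb I\Big)+\eta\,\Div\vu\,\mathbb I,\qquad \mu>0,\ \eta\ge0 .
\end{equation}
The walls are carried by a prescribed field $\vV$. If $\vc X_t$ is its flow, $\partial_t\vc X_t=\vV(t,\vc X_t)$, $\vc X_0={\rm id}$, we write
\[
\Omega_t=\vc X_t(\Omega_0),\qquad \Gamma_t=\partial\Omega_t,\qquad Q=\{(t,x)\ |\ 0<t<T,\ x\in\Omega_t\}.
\]
With $\vc n$ the outer normal and $\kappa\ge0$ a friction coefficient, \emph{Navier's slip conditions} read
\begin{equation}\label{i4}
(\vu-\vV)\cdot\vc n=0,\qquad [\tS\vc n]_{\rm tan}+\kappa[\vu-\vV]_{\rm tan}=0\quad\mbox{on }\Gamma_t .
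\end{equation}
The initial state is
\begin{equation}\label{i5}
\vr(0,\cdot)=\vr_0,\qquad(\vr\vu)(0,\cdot)=\vm_0\quad\mbox{in }\Omega_0 .
\end{equation}

On fixed domains, global weak solutions were constructed by Lions \cite{Li} and, for adiabatic exponents $\gamma>3/2$, by Feireisl, Novotn\'y and Petzeltov\'a \cite{FNP}. Moving walls without slip were treated in \cite{FNS}. Existence for (\ref{i1}--\ref{i5}) is due to Feireisl, Kreml, Ne\v casov\'a, Neustupa and Stebel \cite{FKNNS}. They solve a penalized problem in a large ball by the variable viscosity theory of \cite{F04a}. They then remove, in turn, the boundary penalty, the viscosity outside $Q$, and an artificial pressure. Counting the Galerkin and density diffusion limits behind the penalized problem, this makes five successive limits, four of which need the Lions--Feireisl compactness argument \cite{F04b}. The same strategy underlies later work on heat conducting fluids \cite{KMNW} and on elastic walls \cite{LMN}. A construction without density diffusion was given by Chaudhuri, Mucha and Zatorska \cite{CMZ} on the torus; it has five parameters and requires $\gamma\ge9/5$.

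Our aim is to prove the theorem of \cite{FKNNS} with \emph{one} limit passage. The natural candidate is a Galerkin method in $Q$. The obstacle is that compactness of the density comes from test functions of the form $\Grad\Delta^{-1}b(\vr)$, and these need not be close to a Galerkin space fixed in advance. We proceed as follows.
\begin{enumerate}
\item We take $\vu-\vV$ to be a finite combination of fields tangent to $\Gamma_t$, and solve (\ref{i1}) by characteristics. Impermeability and the equation of continuity then hold exactly.
\item We enlarge the Galerkin basis whenever $\vr$ or $p(\vr)$ develops scales that it does not resolve. A Fej\'er mean of the desired test function is then both admissible and accurate. A small bulk viscosity, which vanishes in the same limit, ensures that only finitely many enlargements occur.
\item We prove one effective viscous flux identity. It excludes interior concentrations of the pressure. It also gives strong convergence of the density, through an estimate of the variance of a truncation of $\sqrt\vr$. We need not show beforehand that the limit density is renormalized.
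\end{enumerate}

Several ingredients are borrowed. Coupling a Galerkin velocity with an exactly transported density is classical for inhomogeneous incompressible fluids \cite{AKM}. The energy estimate relative to $\vV$ and the transported level set function are as in \cite{FKNNS}. The flux identity, its commutator structure, and the use of fractional powers of $\vr$ go back to Lions \cite{Li}. Bounded truncations and the control of their oscillations by the pressure are due to Feireisl \cite{F01}; centered versions of that estimate appear in the recent papers \cite{LZ}, \cite{Yu}, where they serve to renormalize the limit. Discrete flux identities are known for special finite element schemes \cite{KK}, \cite{Ka}, and testing with the potential of a \emph{difference} of densities occurs in \cite{KK}. Near the boundary we treat the pressure in the manner of \cite{Ku}, \cite{FNS}, an option mentioned in \cite{FKNNS}. To our knowledge, the refinement procedure of item 2 and the variance argument of item 3 are new.

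Section \ref{m} contains the statement and the general tools we use. The approximate solutions are built in Section \ref{p}, and the limit is taken in Section \ref{s}. Section \ref{d} closes with some comments.

\section{Weak formulation, main result, preliminaries}
\label{m}

We write $D_t=\partial_t+\vu\cdot\Grad$. The equation of continuity and its renormalized form are expressed by
\begin{equation}\label{m1}
\Big[\int_{\Omega_t}b(\vr)\varphi\dx\Big]_{t=0}^{t=\tau}
=\int_0^\tau\!\!\int_{\Omega_t}\Big(b(\vr)D_t\varphi+\big(b(\vr)-\vr b'(\vr)\big)\Div\vu\,\varphi\Big)\dx\dt .
\end{equation}
This is required for all $\tau\in[0,T]$ and $\varphi\in C^1(\Ov Q)$, both for $b(\vr)=\vr$ and for every $b\in C^1[0,\infty)$ that vanishes at $0$ and is constant for large arguments.

Test functions for the momentum equation are taken from
\[
\cW=\{\vph\in C^1(\Ov Q;\R^3)\ |\ \vph\cdot\vc n=0\mbox{ on }\Gamma_t\mbox{ for all }t\in[0,T]\}.
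\]
Setting
\begin{multline*}
\cM(\vr,\vu;\vph)=\int_{\Omega_t}\Big(\vr\vu\cdot D_t\vph+p(\vr)\Div\vph-\tS(\Grad\vu):\Grad\vph+\vr\vc f\cdot\vph\Big)\dx\\
-\kappa\int_{\Gamma_t}(\vu-\vV)\cdot\vph\dS,
\end{multline*}
we require
\begin{equation}\label{m2}
\Big[\int_{\Omega_t}\vr\vu\cdot\vph\dx\Big]_{t=0}^{t=\tau}=\int_0^\tau\cM(\vr,\vu;\vph)\dt
\quad\mbox{for all }\tau\in[0,T],\ \vph\in\cW .
\end{equation}
Instantaneous values of $\vr$ and $\vr\vu$ refer to their weakly continuous representatives, and at $t=0$ they are given by (\ref{i5}). Finally, we require $\vr\ge0$ and
\begin{equation}\label{m3}
\vu\in L^2(0,T;W^{1,2}(\R^3;\R^3)),\qquad(\vu-\vV)\cdot\vc n|_{\Gamma_t}=0\ \mbox{ for a.a. }t .
\end{equation}

\begin{Theorem}\label{T}
Suppose that $T>0$, that $\Omega_0\subset\R^3$ is a bounded $C^{2+\nu}$ domain, that $\vV\in C^1([0,T];C^3_c(\R^3;\R^3))$, and that $\vc f$ is bounded and measurable. Let $p\in C[0,\infty)\cap C^1(0,\infty)$ and $\gamma>3/2$ be such that
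\begin{equation}\label{m4}
p(0)=0,\qquad p'>0\mbox{ on }(0,\infty),\qquad\lim_{\vr\to\infty}\vr^{1-\gamma}p'(\vr)=p_\infty>0 .
\end{equation}
Then for all data with
\[
0\le\vr_0\in L^\gamma(\Omega_0),\quad\vr_0\not\equiv0,\quad\vm_0=0\mbox{ a.e. on }\{\vr_0=0\},\quad\frac{|\vm_0|^2}{\vr_0}\in L^1(\Omega_0)
\]
there is a pair $(\vr,\vu)$ satisfying (\ref{m1}--\ref{m3}).
\end{Theorem}

This is the main theorem of \cite{FKNNS}, with $C^1$ instead of smooth test functions. The proof there is written for $\kappa=\eta=0$, $\vc f=0$. We keep these terms throughout.

\subsection{Conventions}

Fix a ball $\{|x|<R\}$ containing $\Ov\Omega_0$ and the supports of all $\vV(t,\cdot)$, and view it as a subset of the torus $B=(\R/4R\mathbb Z)^3$. We write $\|\cdot\|_q$ for the norm of $L^q(B)$ and $\iint$ for the integral over $(0,T)\times B$.

Densities are extended by zero outside $\Omega_t$. A velocity $\vv\in W^{1,2}(\Omega_t)$ is extended as $[\mathcal E(\vv\circ\vc X_t)]\circ\vc X_t^{-1}$, where $\mathcal E:W^{1,2}(\Omega_0)\to W^{1,2}_0(\{|x|<R\})$ is a fixed bounded linear extension operator. These extensions are bounded uniformly in $t$.

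Choose $d_0\in C^2(\Ov\Omega_0)$, positive in $\Omega_0$, with $d_0=0$ and $\Grad d_0\ne0$ on $\Gamma_0$. Put $d(t,\cdot)=d_0\circ\vc X_t^{-1}$ in $\Omega_t$ and $d=0$ elsewhere. Then $d\in C^2(\Ov Q)$, and $d$ is Lipschitz on $[0,T]\times B$.

\subsection{Standard tools}

Apart from textbook functional analysis, we use the three lemmas below and the Calder\'on--Zygmund estimate
\begin{equation}\label{CZ}
\|\Grad\Delta^{-1}a\|_{W^{1,q}(B)}\le C(q)\|a\|_q,\qquad1<q<\infty,
\end{equation}
where $\Delta^{-1}$ is defined to be zero on constants.

\begin{Lemma}[Korn's inequality]\label{LK}
Let $\vr\ge0$, $\int_{\Omega_t}\vr\dx\ge M_0>0$ and $\int_{\Omega_t}\vr^\gamma\dx\le M_1$. Then, with $C=C(M_0,M_1)$ independent of $t\in[0,T]$,
\[
\|\vv\|_{W^{1,2}(\Omega_t)}\le C\Big(\big\|\Grad\vv+\Grad^t\vv-\tfrac23\Div\vv\,\mathbb I\big\|_{L^2(\Omega_t)}+\int_{\Omega_t}\vr|\vv|\dx\Big).
\]
\end{Lemma}

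\begin{proof}
On a fixed bounded Lipschitz domain this is \cite[Theorem 10.17]{FN}. For $t$ near $t'$, the map $\vc X_t\circ\vc X_{t'}^{-1}$ is $C^1$-close to the identity. Pulling back to $\Omega_{t'}$ therefore produces an error $o(1)\|\Grad\vv\|_{L^2}$, which can be absorbed. Thus $C$ is locally uniform in $t$, and $[0,T]$ is compact.
\end{proof}

\begin{Lemma}[DiPerna--Lions]\label{LT}
Let $\vu\in L^2(0,\tau;W^{1,2}(B))$, $z\in L^\infty(0,\tau;L^4(B))$ and $g\in L^2((0,\tau)\times B)$ satisfy $\partial_tz+\Div(z\vu)=g$ in distributions on $(0,\tau)\times B$. Then $z\in C([0,\tau];L^2(B))$, and
\[
\|z(t)\|_2^2-\|z(0)\|_2^2=\int_0^t\!\!\int_B\big(2zg-z^2\Div\vu\big),\qquad0\le t\le\tau .
\]
\end{Lemma}

\begin{proof}
By the commutator lemma \cite[Lemma II.1]{DL}, the spatial mollifications satisfy $\partial_tz_\delta+\Div(z_\delta\vu)=g_\delta+r_\delta$ with $r_\delta\to0$ in $L^1(0,\tau;L^{4/3}(B))$. The identity holds for $z_\delta$ and for $z_\delta-z_{\delta'}$, with the corresponding sources. Since $z_\delta\to z$ in $L^4((0,\tau)\times B)$, the identity for differences shows that $z_\delta$ is Cauchy in $C([0,\tau];L^2(B))$. Now let $\delta\to0$.
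\end{proof}

\begin{Lemma}[Products]\label{LP}
Let $h_n$ be bounded in $L^\infty(0,T;L^q(B))$, $6/5<q<\infty$, with $h_n(t)\rightharpoonup h(t)$ for a.a. $t$. Let $v_n\rightharpoonup v$ in $L^2(0,T;W^{1,2}(B))$. Then $\iint\phi h_nv_n\to\iint\phi hv$ for every bounded measurable $\phi$.
\end{Lemma}

\begin{proof}
The embedding $L^q(B)\subset W^{-1,2}(B)$ is compact. By dominated convergence, $\phi h_n\to\phi h$ strongly in $L^2(0,T;W^{-1,2}(B))$.
\end{proof}

\section{Approximation}
\label{p}

\subsection{Galerkin problem}

Let $0<\ep\le1$, and let $\vw_1,\dots,\vw_I$ be any finite list of elements of $\cW$, not necessarily independent. For a continuous vector of coefficients $\vc c(t)$ put
\begin{equation}\label{p1}
\vu=\vV+\sum_ic_i(t)\vw_i\quad\mbox{in }\Ov Q .
\end{equation}
The field $(1,\vu)$ is tangent to the lateral boundary of $Q$. Hence the flow $\vc Y_t$ of $\vu$, started at a time $t_0$, is a $C^1$ diffeomorphism of $\Ov\Omega_{t_0}$ onto $\Ov\Omega_t$. Given a positive $\vr(t_0,\cdot)\in C(\Ov\Omega_{t_0})$, we define
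\begin{equation}\label{p2}
\vr(t,\vc Y_t(y))=\vr(t_0,y)\exp\Big(-\int_{t_0}^t\Div\vu(t',\vc Y_{t'}(y))\,{\rm d}t'\Big).
\end{equation}
This density is continuous and positive up to the boundary. The substitution $x=\vc Y_t(y)$ shows that it satisfies (\ref{m1}), from time $t_0$ on, for all Lipschitz $\varphi$ and all continuous, piecewise $C^1$ functions $b$ on $(0,\infty)$. The value given to $b'$ at a corner is irrelevant, since $D_t\vr=-\vr\Div\vu$ vanishes a.e. on each level set of $\vr$.

The coefficients are determined by
\begin{equation}\label{p3}
\frac{\rm d}{{\rm d}t}\Big(\ep c_i+\int_{\Omega_t}\vr\vu\cdot\vw_i\dx\Big)
=\cM(\vr,\vu;\vw_i)-\ep\int_{\Omega_t}\sigma\,\Div\vu\,\Div\vw_i\dx
\end{equation}
for $i=1,\dots,I$, where
\[
\sigma=\frac{\vr^\beta}{\int_{\Omega_t}\vr^\beta\dx},\qquad\beta=\gamma+3 .
\]
The term $\ep c_i$ makes the mass matrix invertible. The bulk viscosity $\ep\sigma$ serves only to give the bound (\ref{p8}) below.

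\subsection{Energy inequality and uniform bounds}

Let $P(\vr)=\vr\int_1^\vr p(y)y^{-2}\,{\rm d}y$, so that $\vr P'-P=p$. By (\ref{m4}), $P$ is bounded near zero, and both $P$ and $p$ are comparable to $\vr^\gamma$ at infinity. We fix $C_0$ so large that
\[
E=C_0+\frac\ep2|\vc c|^2+\int_{\Omega_t}\Big(\frac12\vr|\vu-\vV|^2+P(\vr)\Big)\dx
\]
is comparable to $1+\ep|\vc c|^2+\int_{\Omega_t}(\vr|\vu|^2+\vr^\gamma+p(\vr))\dx$.

\begin{Lemma}\label{LG}
For any $t_0<T$, any $\vc c(t_0)$ and any positive $\vr(t_0,\cdot)\in C(\Ov\Omega_{t_0})$, problem (\ref{p1}--\ref{p3}) has a solution on $[t_0,T]$ with Lipschitz $\vc c$. It satisfies
\begin{equation}\label{p4}
\frac{{\rm d}E}{{\rm d}t}+\frac12\int_{\Omega_t}\Big(\tS(\Grad\vu):\Grad\vu+\ep\sigma|\Div\vu|^2\Big)\dx\le CE,
\end{equation}
where $C$ does not depend on $\ep$, on the list, or on the data at $t_0$.
\end{Lemma}

\begin{proof}
By (\ref{m1}), equation (\ref{p3}) is equivalent to
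\begin{multline}\label{p5}
\ep\dot c_i+\int_{\Omega_t}\Big(\vr(D_t\vu-\vc f)\cdot\vw_i+\tS(\Grad\vu):\Grad\vw_i+\big(\ep\sigma\Div\vu-p(\vr)\big)\Div\vw_i\Big)\dx\\
+\kappa\int_{\Gamma_t}(\vu-\vV)\cdot\vw_i\dS=0 .
\end{multline}
Multiply by $c_i$, sum, and use $\frac{\rm d}{{\rm d}t}\int_{\Omega_t}P(\vr)\dx=-\int_{\Omega_t}p(\vr)\Div\vu\dx$. The result is
\begin{multline*}
\frac{{\rm d}E}{{\rm d}t}+\int_{\Omega_t}\Big(\tS(\Grad\vu):\Grad(\vu-\vV)+\ep\sigma\,\Div\vu\,\Div(\vu-\vV)\Big)\dx\\
+\kappa\int_{\Gamma_t}|\vu-\vV|^2\dS=\int_{\Omega_t}\Big(\vr(\vc f-D_t\vV)\cdot(\vu-\vV)-p(\vr)\Div\vV\Big)\dx .
\end{multline*}
The right-hand side is at most $CE$. Both viscous forms are symmetric and nonnegative, and $\int_{\Omega_t}\sigma\dx=1$. Young's inequality thus gives (\ref{p4}).

For existence, write (\ref{p5}) as $(\ep\mathbb I+\mathbb G[\vc c])\dot{\vc c}=\vc H[\vc c]$, where the matrix $\mathbb G_{ij}=\int_{\Omega_t}\vr\vw_i\cdot\vw_j\dx$ is positive semidefinite. By (\ref{p2}) and continuous dependence of the flow, $\mathbb G$ and $\vc H$ are continuous maps from $C[t_0,t_1]$ to $L^\infty(t_0,t_1)$. They are bounded on bounded sets, uniformly in $t_1\le T$. Schauder's theorem, applied to
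\[
\vc c\mapsto\vc c(t_0)+\int_{t_0}^t(\ep\mathbb I+\mathbb G[\vc c])^{-1}\vc H[\vc c]\,{\rm d}t'
\]
on the unit ball about $\vc c(t_0)$, gives a solution on a short interval. For given $\ep$ and list, its length depends only on a bound for $|\vc c(t_0)|$ and on positive upper and lower bounds for $\vr(t_0,\cdot)$. By (\ref{p4}) and (\ref{p2}), such bounds persist up to time $T$, so finitely many steps reach $T$.
\end{proof}

From now on $\ep=1/n$. Choose positive $\vr_{0,n}\in C(\Ov\Omega_0)$, and then $\vu_{0,n}\in\vV(0,\cdot)+C_c^\infty(\Omega_0;\R^3)$, such that
\[
\vr_{0,n}\to\vr_0\ \mbox{ in }L^\gamma(\Omega_0),\qquad\sqrt{\vr_{0,n}}\,\vu_{0,n}\to\vm_0/\sqrt{\vr_0}\ \mbox{ in }L^2(\Omega_0),
\]
the quotient being zero where $\vr_0=0$. In particular $\vr_{0,n}\vu_{0,n}\to\vm_0$ in $L^1$. Our lists will contain the field $\vw^{0,n}=(\vu_{0,n}-\vV(0,\cdot))\circ\vc X_t^{-1}\in\cW$. We start at $t=0$ from $\vr_{0,n}$, with coefficient $1$ for this field and $0$ for all others. Then $\vu(0,\cdot)=\vu_{0,n}$ and $E(0)\le C$.

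We allow the list to be \emph{enlarged} at an increasing sequence of times, the new coefficients starting from zero. At such times $\vr$, $\vu$ and $E$ are continuous. Gronwall's lemma, conservation of mass and Lemma \ref{LK} give, on any interval $[0,\tau)$ covered in this way,
\begin{equation}\label{p6}
\sup_{t<\tau}\Big(\ep|\vc c|^2+\int_B\big(\vr|\vu|^2+\vr^\gamma+p(\vr)\big)\dx\Big)+\int_0^\tau\|\vu\|^2_{W^{1,2}(B)}\dt\le C
\end{equation}
and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{p7}
\ep\int_0^\tau\!\!\int_{\Omega_t}\sigma|\Div\vu|\dx\dt\le C\sqrt\ep .
\end{equation}
Here $C$ is independent of $n$, of $\tau$, and of the lists. Moreover, (\ref{m1}) yields
$\frac{\rm d}{{\rm d}t}\log\int_{\Omega_t}\vr^\beta\dx=(1-\beta)\int_{\Omega_t}\sigma\Div\vu\dx$. Therefore
\begin{equation}\label{p8}
\sup_{t<\tau}\|\vr(t)\|_\beta\le C(n),
\end{equation}
again \emph{independently of $\tau$ and of the lists}.

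\subsection{Refinement of the basis}

Let $F_N$ be the Fej\'er kernel of $B$. These kernels are even, nonnegative, of integral one, and form an approximate identity. Convolution with $F_N$ multiplies $e_\xi(x)=\exp({\rm i}\pi\xi\cdot x/(2R))$, $\xi\in\mathbb Z^3$, by
\begin{equation}\label{p9}
\widehat F_N(\xi)=\prod_{l=1}^3\big(1-|\xi_l|/N\big)^+ .
\end{equation}
We measure how well a function is resolved at frequency $N$ by the seminorm
\[
[h]_N=\int_BF_N(y)\,\|h(\cdot-y)-h\|_1\,{\rm d}y .
\]
We have $\|F_N*h-h\|_1\le[h]_N\le2\|h\|_1$. As $N\to\infty$, $[h]_N\to0$ uniformly on compact subsets of $L^1(B)$.

Fix a sequence $\{\vph_i\}$ that is dense in $\cW$ for the norm of $C^1(\Ov Q)$ and contains the fields
\begin{equation}\label{p10}
\vps_j=\frac1j\big(1-e^{-jd}\big)\Grad d,\qquad j=1,2,\dots
\end{equation}
Let $\mathcal L(n,N)$ be the list formed by $\vw^{0,n}$, by $\vph_1,\dots,\vph_n$, and by the products $d\,\vth$, where $\vth$ runs through the elements of the real orthonormal trigonometric basis of $L^2(B;\R^3)$ with frequencies $\max_l|\xi_l|<N$.

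\begin{Proposition}\label{PR}
For each $n$ there are finitely many times $0=t_0<\dots<t_J=T$, integers $N_0\ge n$, $N_j\ge2N_{j-1}$, and a solution as above which uses the list $\mathcal L(n,N_j)$ on $[t_j,t_{j+1}]$ and satisfies
\begin{equation}\label{p11}
[\vr(t)]_{N_j}+[p(\vr(t))]_{N_j}\le\frac1n\qquad\mbox{for }t_j\le t\le t_{j+1} .
\end{equation}
\end{Proposition}

\begin{proof}
Having reached $t_j<T$, choose an admissible $N_j$ so large that (\ref{p11}) is strict at $t=t_j$. Continue the solution by Lemma \ref{LG}. Let $t_{j+1}$ be the first time of equality in (\ref{p11}), or $T$ if there is none. The left-hand side is continuous in $t$, so $t_{j+1}>t_j$.

Suppose that the process does not terminate. Then $t_j\uparrow\tau\le T$, and we have a solution on $[0,\tau)$ obeying (\ref{p6}) and (\ref{p8}). As $\beta\ge4$, Lemma \ref{LT} shows that $\vr$ extends to an element of $C([0,\tau];L^2(B))$. As $\beta>\gamma$, the functions $p(\vr(t))$, $t<\tau$, are equi-integrable. Hence both $\{\vr(t)\}_{t<\tau}$ and $\{p(\vr(t))\}_{t<\tau}$ are relatively compact in $L^1(B)$, and
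\[
\sup_{t<\tau}\big([\vr(t)]_{N_j}+[p(\vr(t))]_{N_j}\big)\to0\quad\mbox{as }j\to\infty .
\]
This contradicts equality in (\ref{p11}) at the times $t_{j+1}$.
\end{proof}

\section{The limit passage}
\label{s}

Let $(\vr_n,\vu_n)$ be the solutions from Proposition \ref{PR}, and put $\vm_n=\vr_n\vu_n$, $p_n=p(\vr_n)$. We denote by $N=N(n,t)\ge n$ the frequency in use at time $t$. Subsequences are not relabeled.

\subsection{Weak limits}
\label{w}

By (\ref{p6}), $\vm_n(t)$ is bounded in $L^s(B)$ uniformly in $n$ and $t$, where
\[
s=\frac{2\gamma}{\gamma+1}>\frac65,\qquad s'=\frac{2\gamma}{\gamma-1}\in(2,6).
\]
From (\ref{p6}) and the equation of continuity we get, for a subsequence,
\[
\vu_n\rightharpoonup\vu\ \mbox{ in }L^2(0,T;W^{1,2}(B)),\qquad\vr_n\to\vr\ \mbox{ in }C_{\rm weak}([0,T];L^\gamma(B)).
\]
The velocities vanish outside $\{|x|<R\}$, and impermeability is a closed affine constraint. So $\vu$ satisfies (\ref{m3}).

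Consider (\ref{p3}) for a fixed field $\vph_i$ and $n\ge i$. The two terms containing $\ep$ contribute $O(\sqrt\ep)$ to its time integral, by (\ref{p6}) and (\ref{p7}). Thus, uniformly in $\tau$,
\begin{equation}\label{s1}
\Big[\int_{\Omega_t}\vm_n\cdot\vph_i\dx\Big]_{t=0}^{t=\tau}-\int_0^\tau\cM(\vr_n,\vu_n;\vph_i)\dt\to0 .
\end{equation}
Since $\cM(\vr_n,\vu_n;\vph_i)$ is bounded in $L^2(0,T)$, the Arzel\`a--Ascoli theorem gives a subsequence for which $\int_{\Omega_t}\vm_n\cdot\vph\dx$ converges uniformly on $[0,T]$ for all $\vph=\vph_i$, hence for all $\vph\in\cW$. Now $\cW$ contains all smooth fields vanishing near the lateral boundary, and $\vm_n(t)$ is bounded in $L^s$. Consequently
\[
\vm_n(t)\rightharpoonup\vm(t)\ \mbox{ in }L^s(B)\ \mbox{ for every }t,
\]
where $\vm$ is weakly continuous and $\vm(0)=\vm_0$.

Lemma \ref{LP} shows first that $\vm=\vr\vu$, and then that $\vm_n\otimes\vu_n\rightharpoonup\vr\vu\otimes\vu$ in $L^1$. Hence \emph{every term in (\ref{s1}), except possibly the pressure term, converges to its counterpart in (\ref{m2}).}

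\subsection{Effective viscous flux}

Given any sequence of levels $k_n\ge1$, set
\[
b_n=\min\big\{\sqrt{\vr_n/k_n},\,1\big\},\qquad\chi_n=1_{\{\vr_n\ge k_n\}} .
\]
By (\ref{m1}), the following equations hold in $(0,T)\times B$:
\begin{align}
\partial_tb_n+\Div(b_n\vu_n)&=g_n:=\tfrac12(b_n+\chi_n)\Div\vu_n,\label{s2}\\
\partial_tb_n^2+\Div(b_n^2\vu_n)&=\chi_n\Div\vu_n .\label{s3}
\end{align}
In particular, $\partial_tb_n$ is bounded in $L^2(0,T;W^{-1,2}(B))$. For a subsequence,
\begin{equation}\label{s4}
b_n\to z\ \mbox{ in }C([0,T];W^{-1,2}(B)),\qquad g_n\rightharpoonup g\ \mbox{ in }L^2((0,T)\times B).
\end{equation}
Here $0\le z\le1$, $z(t)=0$ outside $\Omega_t$, and, by Lemma \ref{LP},
\begin{equation}\label{s5}
\partial_tz+\Div(z\vu)=g .
\end{equation}

\begin{Lemma}\label{LF}
Let $\lambda=\frac43\mu+\eta$. Along any subsequence satisfying (\ref{s4}),
\[
\iint\zeta\,(p_n-\lambda\Div\vu_n)(b_n-z)\to0\qquad\mbox{for every }\zeta\in C^1_c(Q).
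\]
\end{Lemma}

\begin{proof}
Put $\phi=\zeta/d\in C_c^1(Q)$ and $a_n=\phi(b_n-z)$. Then $|a_n|\le C$ and $a_n\to0$ in $C([0,T];W^{-1,2}(B))$. By (\ref{s2}) and (\ref{s5}),
\begin{equation}\label{s6}
\partial_ta_n+\Div(a_n\vu_n)=h_n-\Div\big(\phi z(\vu_n-\vu)\big),
\end{equation}
where
\[
h_n=\phi(g_n-g)+(b_n-z)\partial_t\phi+(b_n\vu_n-z\vu)\cdot\Grad\phi\rightharpoonup0\ \mbox{ in }L^2((0,T)\times B).
\]
Define
\[
\cA_Na=\Grad\Delta^{-1}(F_N*a),\qquad\vth_n=\cA_Na_n .
\]
Uniformly in $t$, the fields $\vth_n$ are bounded in every $W^{1,q}(B)$, $q<\infty$, by (\ref{CZ}), and tend to zero in $L^2(B)$. Therefore
\begin{equation}\label{s7}
\vth_n\to0\ \mbox{ uniformly},\qquad\Grad\vth_n(t)\rightharpoonup0\ \mbox{ in }L^2(B)\mbox{ for each }t .
\end{equation}
Moreover, $\Div\vth_n$ differs from $F_N*a_n$ by the spatial mean of $a_n$, which tends to zero uniformly. In particular $|\Div\vth_n|\le C$.

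\medskip\noindent
\emph{Step 1: $d\,\vth_n$ is a test function.}
On $[t_j,t_{j+1}]$ the field $d\,\vth_n$ is a combination of the trigonometric members of $\mathcal L(n,N_j)$. By Parseval's identity, its coefficient vector $\val$ satisfies $|\val|=\|\vth_n\|_2$ and $|\dot{\val}|=\|\partial_t\vth_n\|_2$. Here and below, time derivatives of $\vth_n$ are taken between the times $t_j$. By (\ref{s6}), $|\dot{\val}|$ is bounded in $L^2(0,T)$. Multiplying (\ref{p3}) by $\alpha_i$ and summing, we find
\begin{multline*}
\frac{\rm d}{{\rm d}t}\Big(\ep\,\vc c\cdot\val+\int_Bd\,\vm_n\cdot\vth_n\dx\Big)\\
=\cM(\vr_n,\vu_n;d\,\vth_n)+\ep\,\vc c\cdot\dot{\val}-\ep\int_{\Omega_t}\sigma\,\Div\vu_n\,\Div(d\,\vth_n)\dx .
\end{multline*}
Integrate over each interval and add. The last two terms give $O(\sqrt\ep)$ by (\ref{p6}), (\ref{p7}). There is no contribution from $t=0$ or $t=T$, where $a_n=0$.

At an interior time $t_j$, both $\vc c$ and $\vm_n$ are continuous, while $\vth_n$ jumps by $(\cA_{N_j}-\cA_{N_{j-1}})a_n(t_j)$. Since $|1-\widehat F_N(\xi)|\le C|\xi|/N$, this jump is $O(1/N_{j-1})$ in $L^2$. It is bounded in $L^\infty$, hence it is $O(N_{j-1}^{-2/s'})$ in $L^{s'}$. As $N_j\ge2^jn$, all the jumps together contribute $O(n^{-2/s'})$.

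It follows that $\int_0^T\cM(\vr_n,\vu_n;d\,\vth_n)\dt\to0$. The friction term is zero because $d=0$ on $\Gamma_t$. The terms in which $\vth_n$ is not differentiated tend to zero by (\ref{p6}), (\ref{s7}). We are left with
\begin{equation}\label{s8}
\iint d\,\big(p_n\Div\vth_n-\tS(\Grad\vu_n):\Grad\vth_n\big)+\iint d\,\vm_n\cdot(\partial_t+\vu_n\cdot\Grad)\vth_n\to0 .
\end{equation}

\medskip\noindent
\emph{Step 2: the first integral.}
Since $\vth_n$ is a periodic gradient, integration by parts gives
\[
\int_B\tS(\Grad\vv):\Grad\vth_n\dx=\lambda\int_B\Div\vv\,\Div\vth_n\dx\qquad\mbox{for }\vv\in W^{1,2}(B;\R^3).
\]
Take $\vv=d\,\vu_n$. After integration in time, the terms containing $\Grad d$ tend to zero by (\ref{s7}) and Lemma \ref{LP}. So the first integral in (\ref{s8}) equals
\[
\iint d\,(p_n-\lambda\Div\vu_n)\,F_N*a_n+o(1).
\]
We now use (\ref{p11}) to replace $F_N*a_n$ by $a_n$. Since $F_N$ is even and $d$ is Lipschitz,
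\[
\Big|\int_Bd\,p_n(F_N*a_n-a_n)\dx\Big|\le C[d\,p_n]_N\le C[p_n]_N+C\int_BF_N(y)|y|\,{\rm d}y\to0
\]
uniformly in $t$. Next, $|b_n(t,x)-b_n(t,x')|^2\le|\vr_n(t,x)-\vr_n(t,x')|$. Hence, for each $t$,
\[
\|F_N*a_n-a_n\|_1\le[a_n]_N\le C\big([\vr_n]_N^{1/2}+[z]_N+[\phi]_N\big)\to0 .
\]
Being uniformly bounded, $F_N*a_n-a_n$ tends to zero in $L^2((0,T)\times B)$, which takes care of the term with $\Div\vu_n$. As $d\,a_n=\zeta(b_n-z)$, the first integral in (\ref{s8}) differs by $o(1)$ from the one in the lemma.

\medskip\noindent
\emph{Step 3: the second integral tends to zero.}
By (\ref{s6}),
\[
(\partial_t+\vu_n\cdot\Grad)\vth_n=\cC_n\vu_n+\cA_N\Big(h_n-\Div\big(\phi z(\vu_n-\vu)\big)\Big),
\]
where $\cC_n=\cC_n(t)$ is the commutator
\[
\cC_n\vv=\vv\cdot\Grad\cA_Na_n-\cA_N\Div(a_n\vv).
\]
With $\Psi_n=-\Delta^{-1}\Div\big(F_N*(d\,\vm_n)\big)$, the second integral in (\ref{s8}) therefore equals
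\begin{equation}\label{s9}
\iint\Psi_nh_n+\iint\phi z\,\Grad\Psi_n\cdot(\vu_n-\vu)+\iint d\,\vm_n\cdot\cC_n\vu_n .
\end{equation}
The functions $\Psi_n(t)$ are uniformly bounded in $W^{1,s}(B)$. They converge weakly for each $t$, since their Fourier coefficients converge. As $W^{1,s}(B)\subset L^2(B)$ compactly, $\Psi_n$ converges strongly in $L^2((0,T)\times B)$, and the first term of (\ref{s9}) tends to zero. So does the second, by Lemma \ref{LP}.

For the third term, in view of (\ref{p6}), it suffices to show that
\begin{equation}\label{s10}
\sup_t\|\cC_n(t)\|_{W^{1,2}(B)\to L^{s'}(B)}\to0 .
\end{equation}
Fix $q\in(s',6)$. By (\ref{CZ}) and H\"older's inequality, $\|\cC_n\vv\|_{s'}\le C\|\vv\|_q$. The unit ball of $W^{1,2}$ is relatively compact in $L^q$, where trigonometric polynomials are dense. So we need only prove $\sup_t\|\cC_n\vv\|_{s'}\to0$ when $\vv$ is a fixed $e_{\xi'}$ times the $l$-th coordinate vector. In that case
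\[
\cC_n\vv=\sum_\xi\big(\vc M_N(\xi)-\vc M_N(\xi+\xi')\big)\widehat a_n(\xi)\,e_{\xi+\xi'},\qquad\vc M_N(\xi)=\frac{\xi_l\,\xi}{|\xi|^2}\widehat F_N(\xi),
\]
with $\vc M_N(0)=0$. Both factors of $\vc M_N$ are bounded by one, and under the shift by $\xi'$ each changes by at most $C(\xi')/(1+|\xi|)$, uniformly in $N$. Indeed, the first is smooth away from the origin and homogeneous of degree zero, while the second has Lipschitz constant $C/N$ and vanishes for $|\xi|\ge\sqrt3N$. Thus
\[
\sup_t\|\cC_n\vv\|_2\le C(\xi')\sup_t\|a_n\|_{W^{-1,2}(B)}\to0 .
\]
For this $\vv$, (\ref{CZ}) also bounds $\cC_n\vv$ in $L^6$. Interpolation gives (\ref{s10}).
\end{proof}

\subsection{Equi-integrability of the pressure}

We claim that
\begin{equation}\label{s11}
\lim_{k\to\infty}\limsup_{n\to\infty}\iint_{\{\vr_n\ge k\}}p_n=0 ,
\end{equation}
so that $\{p_n\}$ is equi-integrable on $(0,T)\times B$.

First, (\ref{s11}) holds with $p_n$ replaced by $\zeta p_n$, where $0\le\zeta\in C^1_c(Q)$. Otherwise there would be a subsequence and levels $k_n\to\infty$ for which $\iint\zeta p_n\chi_n$ stays away from zero. For these levels $\|b_n(t)\|_2^2\le C/k_n\to0$, so $z=0$. Lemma \ref{LF} then gives $\iint\zeta p_nb_n\to0$, which is a contradiction because $\chi_n\le b_n$.

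Next we use (\ref{s1}) with the field $\vps_j$ from (\ref{p10}). By Section \ref{w},
\begin{multline*}
\lim_{n\to\infty}\int_Qp_n\Div\vps_j=\Big[\int_{\Omega_t}\vm\cdot\vps_j\dx\Big]_{t=0}^{t=T}\\
-\int_Q\big(\vr\vu\cdot D_t\vps_j-\tS(\Grad\vu):\Grad\vps_j+\vr\vc f\cdot\vps_j\big).
\end{multline*}
As $j\to\infty$, $\vps_j\to0$ uniformly, and its first derivatives stay bounded and tend to zero pointwise in $Q$. So the right-hand side tends to zero. On the other hand, $\Div\vps_j\ge e^{-jd}|\Grad d|^2-C/j$ in $Q$, and $|\Grad d|$ is bounded below near the lateral boundary. Since $p_n\ge0$ is bounded in $L^1$, we obtain
\[
\lim_{j\to\infty}\limsup_{n\to\infty}\iint_{\{d<1/j\}}p_n=0 .
\]

Finally, the times $t<1/j$ and $t>T-1/j$ contribute at most $C/j$, by (\ref{p6}). The remaining set $\{d\ge1/j,\ 1/j\le t\le T-1/j\}$ is compact in $Q$. This proves (\ref{s11}).

\subsection{Strong convergence of the density}

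\begin{Lemma}\label{LS}
For a subsequence, $\vr_n(\tau)\to\vr(\tau)$ in $L^1(B)$ for every $\tau\in[0,T]$.
\end{Lemma}

\begin{proof}
We now take constant levels $k_n=k$. By a diagonal argument we may assume that, for every integer $k\ge1$, (\ref{s4}) holds and
\[
(b_n-z)\Div\vu_n\rightharpoonup G\quad\mbox{in }L^2((0,T)\times B).
\]
The functions $b_n,\chi_n,z,g,G$ depend on $k$, but the constants below do not. Put
\[
Z_n=\big(p_n-p(kz^2)\big)(b_n-z).
\]
Both factors are nondecreasing functions of $\vr_n$ that vanish at $\vr_n=kz^2$, so $Z_n\ge0$. Since $p(kz^2)(b_n-z)\rightharpoonup0$, Lemma \ref{LF} says that $\iint\zeta Z_n\to\lambda\iint\zeta G$ for $\zeta\in C_c^1(Q)$. Both $Z_n$ and $G$ vanish outside $Q$, and $\{Z_n\}$ is equi-integrable by (\ref{s11}). Therefore
\begin{equation}\label{s12}
G\ge0,\qquad\lim_{n\to\infty}\iint Z_n=\lambda\iint G\le Ck^{-1/2} .
\end{equation}
The last inequality follows from (\ref{p6}), because $b_n^2\le\vr_n/k$ gives $\|b_n(t)\|_2+\|z(t)\|_2\le Ck^{-1/2}$.

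By (\ref{m4}), $p'\ge k^{\gamma-1}/C$ on $[k/2,k]$. Integrating over $[k(1+z)/2,k]$, we get $p(k)-p(kz^2)\ge k^\gamma(1-z)/C$. Thus $Z_n\ge k^\gamma\chi_n(1-z)^2/C$, and (\ref{s12}) yields
\begin{equation}\label{s13}
\limsup_{n\to\infty}\iint\chi_n(1-z)^2\le Ck^{-\gamma-1/2} .
\end{equation}

We compare the $L^2$ norms of $b_n$ and $z$. Equation (\ref{s3}), and Lemma \ref{LT} applied to (\ref{s5}), give
\begin{align*}
\|b_n(\tau)\|_2^2-\|b_n(0)\|_2^2&=\int_0^\tau\!\!\int_B\chi_n\Div\vu_n,\\
\|z(\tau)\|_2^2-\|z(0)\|_2^2&=\lim_{n\to\infty}\int_0^\tau\!\!\int_Bz\,(\chi_n+b_n-z)\Div\vu_n .
\end{align*}
In $L^2(B)$, $b_n(0)\to z(0)$ strongly and $b_n(\tau)\rightharpoonup z(\tau)$ weakly. Subtracting, we obtain
\[
\limsup_{n\to\infty}\|(b_n-z)(\tau)\|_2^2=\limsup_{n\to\infty}\int_0^\tau\!\!\int_B(1-z)\chi_n\Div\vu_n-\int_0^\tau\!\!\int_BzG .
\]
As $zG\ge0$, the Cauchy--Schwarz inequality and (\ref{s13}) imply
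\begin{equation}\label{s14}
\limsup_{n\to\infty}\big\|\sqrt k\,(b_n-z)(\tau)\big\|_2^2\le Ck\cdot k^{-\gamma/2-1/4}=Ck^{(3-2\gamma)/4} .
\end{equation}
In addition,
\[
\big\|(\sqrt{\vr_n}-\sqrt k\,b_n)(\tau)\big\|_2^2\le\int_{\{\vr_n(\tau)\ge k\}}\vr_n(\tau)\dx\le Ck^{1-\gamma} .
\]
Both bounds tend to zero as $k\to\infty$, since $\gamma>3/2$. Hence $\sqrt{\vr_n(\tau)}$ is a Cauchy sequence in $L^2(B)$, and $\vr_n(\tau)$ converges in $L^1(B)$ to its weak limit $\vr(\tau)$.
\end{proof}

\subsection{Conclusion}

By Lemma \ref{LS} and dominated convergence, $\vr_n\to\vr$ in $L^1((0,T)\times B)$. By (\ref{s11}) and Vitali's theorem, $p_n\to p(\vr)$ in the same space. Thus (\ref{s1}) gives (\ref{m2}) for every $\tau$ and every $\vph_i$. All terms of (\ref{m2}) are continuous in $\vph$ for the norm of $C^1(\Ov Q)$, so it holds for all $\vph\in\cW$.

Each pair $(\vr_n,\vu_n)$ satisfies (\ref{m1}). For $b(\vr)=\vr$ we pass to the limit by Section \ref{w}. For the other admissible $b$, the functions $b(\vr)$ and $b(\vr)-\vr b'(\vr)$ are bounded and continuous. Their compositions with $\vr_n$ therefore converge strongly in $L^2$, both at each time and in space-time, and (\ref{m1}) follows. Condition (\ref{m3}) was checked in Section \ref{w}. Theorem \ref{T} is proved.

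\section{Discussion}
\label{d}

The restriction $\gamma>3/2$ is used twice: in the inequality $s>6/5$, and in (\ref{s14}). The H\"older continuity of the second derivatives of $\Gamma_0$ is not used, so a $C^2$ domain suffices.

The boundary condition enters only through the choice of $\cW$, since the special fields $\vw^{0,n}$, $d\,\vth$ and $\vps_j$ all vanish on $\Gamma_t$. If $\cW$ is replaced by its subspace of fields vanishing on $\Gamma_t$, the same proof yields solutions with the no-slip condition $\vu=\vV$. Taking also $\vV=0$ covers the fixed domain problem of \cite{FNP}.

Proposition \ref{PR} rests on compactness and gives no bound on the number of refinements or on the frequencies $N_j$. The limit passage needs none, because the jumps of the test function in Lemma \ref{LF} are bounded by a geometric series.

\end{document}
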